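\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\algbox}[1]{\medskip\noindent\framebox{\begin{minipage}{.97\textwidth}#1\end{minipage}}\medskip}

\title{Testing $k$-Modal Distributions: Tight Bounds for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors, the sample complexity of the four problems
that Daskalakis, Diakonikolas, Servedio, Valiant and Valiant posed for $k$-modal
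distributions $p,q$ over $\{1,\dots,n\}$: testing $p=q$ against $\dtv(p,q)\ge\eps$, and
estimating $\dtv(p,q)$ to within $\eps$, each with $q$ known or unknown. The bounds hold for
all $k$ and $n$ and all $\eps$ below an absolute constant. Previously a tight bound was
available only for testing against a known $q$.

Let $L=\log(n/k)$ and suppose that $n\ge k/\eps^2$. Testing two unknown monotone
distributions takes $\Theta(L^{2/3}\eps^{-5/3}+L^{1/2}\eps^{-5/2})$ samples. For $k$ modes and
fixed $\eps$ it takes $\Theta((kL)^{2/3}+\min\{k^{2/3}L^{4/3},k^{4/5}L^{2/5}\})$. Estimation takes
\[
\Theta\Big(\frac{kL}{\eps^2\log(kL/\eps)}\Big(1+\frac1{\eps\log(L/\eps)}\Big)\Big)
\]
samples, whether or not $q$ is known. Thus the correspondence between $k$-modal distributions
and arbitrary distributions on $kL/\eps$ points fails in both directions.
\end{abstract}

\section{Introduction}

How many samples are needed to compare two probability distributions? For arbitrary
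distributions over $[n]$ the answers are known. Testing identity takes $\Theta(\sqrt n/\eps^2)$
samples if one distribution is known \cite{Pan08,VV14}, and
$\Theta(n^{2/3}/\eps^{4/3}+\sqrt n/\eps^2)$ if neither is \cite{CDVV14}. Estimating the $L_1$
distance takes $\Theta(n/(\eps^2\log n))$ over a wide range of $\eps$ \cite{VV11,JHW18}.

Shape restrictions make these tasks much cheaper. Daskalakis, Diakonikolas, Servedio, Valiant
and Valiant \cite{DDSVV} showed that $k$-modal distributions behave roughly like arbitrary
distributions on $k\log n$ points. Their upper and lower bounds differ by an additive term of
order $k^2$, by factors polynomial in $\log(k\log n)$, and by powers of $1/\eps$. In this work we
close all of these gaps.

\subsection{Our results.}

Let $\cD(n,k)$ be the set of distributions for which $[n]$ splits into at most $k$ intervals,
on each of which the distribution is monotone. A $j$-modal distribution in the sense of
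\cite{DDSVV} lies in $\cD(n,j+1)$, and every member of $\cD(n,k)$ is $(2k-2)$-modal. Our bounds
change by a constant factor when $k$ or $\eps$ does, so the two definitions give the same
results. The case $k=1$ is the monotone case.

Logarithms are to base 2. For $0<\delta\le1$ let
$\ell(\delta)=k\min\{1/\delta,n/k\}\log(2+\delta n/k)$. Up to a constant factor, this many
intervals suffice to flatten a member of $\cD(n,k)$ with error $\delta$. Put
\[
r=\min\{1/\eps,\,n/k\},\qquad L=\log(2+\eps n/k),\qquad \ell=\ell(\eps)=krL,\qquad T=\ell/\eps^2 .
\]
For a sample size $m>0$ put
\[
u=m/k,\qquad J=\log(2+\min\{r,Lu\}),\qquad A=\max\big\{1/L,\ \min\{1,u/J^2\}\big\},
\]
and let $m^*$ be the infimum of those $m$ for which
\begin{equation}\label{eq:main}
A\cdot\frac{m^2}{T}\ \ge\ \Big(\min\{m,k\}+\frac mr+\frac{m^2}{\ell}\Big)^{1/2}.
\end{equation}
The left side is the signal available to a tester and the right side is the noise. The factor
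$A$ is the price of not knowing where the modes are. Finally, put
\[
\lambda=\log(2+\ell),\qquad R=\min\{1/\eps,\ \log(2+\ell/k)\},\qquad N=\ell(\eps R).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps_0>0$ such that the following holds for all $n\ge2$,
$1\le k\le n$ and $0<\eps\le\eps_0$. For $p,q\in\cD(n,k)$ and success probability $2/3$, the
sample complexity of
\begin{enumerate}
\item testing $p=q$ versus $\dtv(p,q)\ge\eps$, with $q$ known, is $\Theta(\sqrt\ell/\eps^2)$;
\item testing $p=q$ versus $\dtv(p,q)\ge\eps$, with $q$ unknown, is $\Theta(m^*)$;
\item estimating $\dtv(p,q)$ to within $\eps$, with $q$ known or unknown, is
$\Theta(N/(\eps^2\lambda))$.
\end{enumerate}
\end{theorem}

Parts 2 and 3 are our contribution. The upper bound of Part 1 follows from \cite{DKN15a} and is
included to complete the picture. Table~\ref{tab} lists explicit special cases.

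\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|}
\hline
\bf Testing problem & \bf Sample complexity, up to a constant factor\\\hline\hline
\multicolumn{2}{|c|}{\bf $p,q$ are monotone}\\\hline
Identity, $q$ known & $L^{1/2}\eps^{-5/2}$\\\hline
Identity, $q$ unknown & $L^{2/3}\eps^{-5/3}+L^{1/2}\eps^{-5/2}$\\\hline
$L_1$ estimation, $q$ known or unknown & $L/(\eps^2\lambda)+L/(\eps^3\lambda^2)$\\\hline
\multicolumn{2}{|c|}{\bf $p,q$ have $k$ monotone pieces}\\\hline
Identity, $q$ known & $(kL)^{1/2}\eps^{-5/2}$\\\hline
Identity, $q$ unknown, $\eps$ fixed & $(kL)^{2/3}+\min\{k^{2/3}L^{4/3},\ k^{4/5}L^{2/5}\}$\\\hline
$L_1$ estimation, $q$ known or unknown & $kL/(\eps^2\lambda)+kL/(\eps^3\lambda\log(L/\eps))$\\\hline
\end{tabular}
\caption{Theorem~\ref{thm:main} for $n\ge k/\eps^2$. In this range $L=\Theta(\log(n/k))$ and
$\lambda=\Theta(\log(kL/\eps))$.}\label{tab}
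\end{table}

\medskip\noindent{\bf Comparison with prior work.}
For testing two unknown monotone distributions, Birg\'e's decomposition \cite{Bir87} followed
by \cite{CDVV14} gives $O(L^{2/3}\eps^{-2}+L^{1/2}\eps^{-5/2})$. We save a factor $\eps^{-1/3}$
in the first term.

For $k$ modes and fixed $\eps$, the upper bounds were $O(k^2+(k\log n)^{2/3})$ \cite{DDSVV,CDVV14},
$O((k\log n)^{4/5})$ \cite{DKN15b}, and $O((k\log n)^{2/3}\log^{4/3}n\,\log(k\log n))$, which
follows from the histogram tester of \cite{DKN17}. The lower bound of \cite{DDSVV} is
$\Omega((k\log n/\log(k\log n))^{2/3})$. The true answer is not always $(kL)^{2/3}$: at $L=k^{1/7}$
it is larger by a factor $k^{2/21}$. The expression $k^{2/3}L^{4/3}$ appears in \cite{DKN17} for
the $\mathcal A_k$ distance between arbitrary distributions. Here it is attained by $k$-modal ones.

For estimation, \cite{DDSVV} gave $O(\log n/(\eps^3\log\log n))$ in the monotone case and
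$O(k^2/\eps^4+k\log n/(\eps^4\log(k\log n)))$ in general. For fixed $\eps$ their lower bound is a
factor $\log\log(k\log n)$ below the second term. Learning both distributions costs
$O(k\log n/\eps^3)$ \cite{CDSS13}. Our bound can be $o(k)$. It is also smaller, by the unbounded
factor $R$, than the cost of the general problem on $kL/\eps$ points.

\subsection{Techniques.}

Our tester is a weighted version of the $L_2$ statistic of \cite{CDVV14}. The weights come from
a preliminary sample, as in \cite{DK16}, and one component uses all dyadic scales, as in
\cite{DKN17}. The new ingredient is to treat sample points as guesses for the modes and to build
Birg\'e partitions around them, at a resolution that depends on how likely a good guess is.

Our estimator belongs to the approximation method of \cite{LNS99,CL11,VV11,WY16,JHW18}. It uses
cells $R$ times coarser than Birg\'e's, and recovers what happens inside a cell from Haar
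coefficients. Monotonicity fixes the signs of these coefficients. This places them near the end
of their range, where polynomials approximate more accurately. When there are too few samples
to find the cells, we estimate the average over a random choice of cells.

The lower bounds use sums of monotone ramps, in place of the exponential embedding of
\cite{DDSVV}. We combine them with random signs \cite{Pan08}, masking by heavy elements
\cite{BFR00,CDVV14}, and a Fourier version of moment matching \cite{LNS99,CL11}. Hiding the scale
of a perturbation is an idea of \cite{DKN17}. We also hide its resolution, which produces the
factor $J^2$.

\section{Notation and Preliminaries}

\subsection{Notation.}
We write $X\lesssim Y$ for $X=O(Y)$ and $X\asymp Y$ for $X=\Theta(Y)$, with absolute constants.
The letters $c$ and $C$ denote small and large absolute constants. A \emph{sample at intensity
$m$} is a pair of independent Poisson processes with intensities $mp$ and $mq$, whose points
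are labelled $+1$ and $-1$. With high probability it costs $O(m)$ draws.

For the upper bounds we spread each $i\in[n]$ uniformly over $[i-1,i)$, so that $p$ and $q$ are
densities on $\R$. Put $\mu=p+q$ and $\nu=p-q$. Fix a set $B\ni0,n$ of at most $2k$ integer
\emph{breakpoints} such that $p$ and $q$ are monotone on each component (\emph{piece}) of
$\R\setminus B$. The algorithms do not know $B$. Write $[x\pm h]$ for $[x-h,x+h]$, and $\osc_I$
for supremum minus infimum over $I$. For $x\in[0,n]$ let
\[
d(x)=\operatorname{dist}(x,B),\qquad \eta(x)=\mu([x\pm d(x)]),\qquad \Lambda(x)=\sup_{[x\pm d(x)/4]}\mu ,
\]
and let $\omega_\gamma(x)$ be the sum of the oscillations of $p$ and $q$ on $[x\pm\gamma d(x)]$.
The parent of a dyadic interval $Q$ is $Q^\uparrow$, and $jQ$ is its concentric $j$-fold dilate.

We use two elementary properties of \eqref{eq:main}. First, $A$ is non-decreasing in $m$ up to a
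constant factor. So the ratio of the two sides is large at $m=Cm^*$ and small at $m\le cm^*$.
Second,
\begin{equation}\label{eq:Asmall}
A<1\quad\Longrightarrow\quad u<J^2,\quad J^6\lesssim L,\quad m/r+m^2/\ell\lesssim\min\{m,k\}.
\end{equation}
Indeed $J^8\lesssim 2+Lu\le2+LJ^2$, while $J^2\lesssim r$ and $m^2/\ell=(m/r)(u/L)$.

\subsection{A local form of Birg\'e's lemma.}

\begin{lemma}\label{lem:birge}
For $0<\gamma\le1/4$ and $y>0$,
\[
\int_{k\eta\le y}\omega_\gamma\lesssim\gamma\min\{y,1\},\qquad
\int_{k\eta\le y}\Lambda\lesssim\min\{y,1\},\qquad \int_{d\ge r}\frac{dx}{d(x)}\lesssim kL .
\]
\end{lemma}
\begin{proof}
Consider the left half of a piece, translated to start at $0$. There $d(x)=x$, and
$\{k\eta\le y\}$ is an interval $[0,X]$. Let $P(x)=p([0,x])$. By monotonicity,
\[
\int_0^X\big|p((1+\gamma)x)-p((1-\gamma)x)\big|\,dx
=\Big|\frac{P((1+\gamma)X)}{1+\gamma}-\frac{P((1-\gamma)X)}{1-\gamma}\Big|\lesssim\gamma P(2X),
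\]
because $p\lesssim P(2X)/X$ on $[3X/4,5X/4]$. Summing over the $O(k)$ half-pieces gives the
first bound. The second follows from $\Lambda\le\mu+\omega_{1/4}$, and the third from concavity
of the logarithm.
\end{proof}

\subsection{Basic tools from probability and approximation.}

\begin{fact}\label{fact:U}
Let $\cK$ be a bounded positive semidefinite kernel, and let $\|\cK\|$ be its norm in
$L_2(\mu\times\mu)$. For a sample $(x_i,s_i)$ at intensity $m$ let
$Z=\sum_{i\ne j}s_is_j\cK(x_i,x_j)$. Then $\E Z=m^2\langle\nu,\cK\nu\rangle$ and
$\Var Z\le2m^2\|\cK\|^2+4m\|\cK\|\,\E Z$.
\end{fact}
Indeed the variance equals $2m^2\|\cK\|^2+4m^3\int(\cK\nu)^2d\mu$, and
$\int(\cK\nu)^2d\mu\le\|\cK\|\langle\nu,\cK\nu\rangle$.

\begin{fact}\label{fact:unb}
Let $X_i\sim\mathrm{Poi}(my_i)$ be independent, and let $F$ be entire and of exponential type.
With $(X)_\alpha$ denoting falling factorials, the estimator
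$\widehat F=\sum_\alpha\partial^\alpha F(0)(X)_\alpha/(\alpha!\,m^{|\alpha|})$ has mean $F(y)$ and
variance $\sum_{\alpha\ne0}(\partial^\alpha F(y))^2y^\alpha/(\alpha!\,m^{|\alpha|})$.
\end{fact}
This is the expansion in Charlier polynomials. We say that a function has \emph{type $\tau$} if
its Fourier transform is supported in $[-\tau,\tau]$ in each variable. By Bernstein's inequality,
differentiating a bounded function of type $\tau$ multiplies its sup norm by at most $\tau$.

For even $b\ge2$ let $\kappa_b$ be the probability density proportional to
$\sinc(x/32)^8\sinc(x/(4b))^b$, where $\sinc x=\sin x/x$. It is even, has type $1/2$, and has a
nonnegative Fourier transform. Uniformly in $b$,
\begin{equation}\label{eq:kappa}
\kappa_b(0)\asymp1,\quad \int x^4\kappa_b\lesssim1,\quad
\int_{|x|>y}\kappa_b\lesssim\frac{e^{-b}}y\ \ (y\ge11b),\quad
\int|\kappa_b(x+iy)|\,dx\lesssim e^{|y|/2}.
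\end{equation}

\section{Testing Identity}

\subsection{Partitions and kernels.}
Let $D\ge0$ be a bounded $1$-Lipschitz function and let $\rho\ge16$. Let $\cP(D,\rho)$ be the
partition of $\R$ into the maximal dyadic intervals $I$ with $|I|=1$ or $\rho|I|\le\inf_ID$.
The cell $I(x)$ containing $x$ satisfies
\[
\max\{1,D(x)/(3\rho)\}\le|I(x)|\le\max\{1,D(x)/\rho\}.
\]
Put $e_\rho=(|\nu|-\omega_{1/\rho})_+$. Since $\nu$ is constant on unit cells,
\begin{equation}\label{eq:e}
|I(x)|\le\max\{1,d(x)/\rho\}\quad\Longrightarrow\quad|\nu(I(x))|\ge|I(x)|\,e_\rho(x).
\end{equation}

This already handles a known $q$. By \cite[Theorem 1]{DKN15a}, $O(\sqrt j/\eps^2)$ samples
distinguish $p=q$ from the case that $\sum_I|\nu(I)|\ge\eps$ for some partition into $j$
intervals. Suppose that $\dtv(p,q)\ge\eps$. If $r=n/k$, the $n\le\ell$ unit cells form such a
partition. Otherwise, by Lemma~\ref{lem:birge} and \eqref{eq:e}, the $O(\ell)$ cells of
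$\cP(\min\{d,n\},C/\eps)$ in $[0,n)$ do.

From now on $q$ is unknown and $m=Cm^*$. Put
\[
s=\min\{m,\ell\},\qquad\sigma_0=\min\{r,\ell/s\},\qquad
\Sigma=\frac{\sqrt{\min\{s,k\}}}s+\frac1{\sqrt{s\sigma_0}} .
\]
Then $s\sigma_0\le\ell$, and $m\Sigma$ is at most a constant times the right side of
\eqref{eq:main}. So we may assume that
\begin{equation}\label{eq:enough}
A\eps^2/\ell\ \ge\ C\,\Sigma/m\ \ge\ C/m^2
\end{equation}
for as large a constant as we wish.

Draw a \emph{weight sample} at intensity $s$. Given $D$ and $\rho$, let
$\sigma=\min\{\sigma_0,\rho/16\}\ge1$. Let $I^+$ be the set of points within $3\sigma|I|$ of $I$,
and let $X_I$ be the number of weight points in $I^+$. Define
\[
\cK[D,\rho](x,x')=\sum_{I\in\cP(D,\rho)}\frac{1_I(x)1_I(x')}{1+X_I}.
\]

\begin{lemma}\label{lem:noise}
For fixed $D$, we have $(\E\|\cK[D,\rho]\|^2)^{1/2}\lesssim\Sigma+(s\rho)^{-1/2}$.
\end{lemma}
\begin{proof}
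We have $\E\|\cK\|^2\lesssim\sum_I\mu(I)^2/(1+s\mu(I^+))^2\lesssim1/s$.

If no breakpoint is within $\sigma|I|$ of $I$, monotonicity gives $\mu(I)\le\mu(I^+)/\sigma$.
Such cells contribute $O(1/(s\sigma))$ in total.

Now fix a breakpoint $z$. If $I$ is within $\sigma|I|$ of $z$, then $D$ differs from $D(z)$ by at
most $\rho|I|/8$ on $I$. So these cells have only $O(1)$ different lengths. If two of them have
the same length, each lies in the other's $I^+$. Hence each length contributes $O(1/s^2)$, and
all breakpoints together contribute $O(k/s^2)$.
\end{proof}

\subsection{The tester.}
In \emph{Case I}, $A=1/L$ or $r<1/\eps$. Here we use only the index $i=0$, with $w_0=1$ and
$\rho_0=C_2r$. In \emph{Case II}, $A>1/L$ and $r=1/\eps$. Here we let
$j=\lceil\log\min\{Lu,C_1r\}\rceil\asymp J$, and for $0\le i\le j+1$ we set
\begin{gather*}
y_i=2^{i-j},\qquad g_0=1,\qquad g_i=\min\{j,(j+2-i)^2\}\quad(i\ge1),\\
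\rho_i=C_2\,rg_iy_i,\qquad w_i=Ag_i\max\{y_i,1/u\},\qquad t_i=\min\{m,k/y_i\}.
\end{gather*}
The constants satisfy $1\ll C_1\ll C_2$, so that $\rho_i\ge16$. Note that $\sum1/g_i\lesssim1$
and $\sum g_iy_i\lesssim1$.

For $16r\le h\le n/k$, round $\max\{1,h/\rho_0\}$ down to a power of two. Let $\mathcal G$ consist
of these values together with the value for $h=n/k$. Then $|\mathcal G|\lesssim L$.

\algbox{\textsc{Test-Identity-Unknown}\\
{\bf Inputs:} $n,k,\eps$; sample access to $p,q\in\cD(n,k)$.
\begin{enumerate}
\item Draw the weight sample. Let $\cK_*=\cK[0,16r]$, and let $\cK_0$ be the average of
$\cK[\rho_0g,\rho_0]$ over $g\in\mathcal G$.
\item In Case II, draw one more sample at intensity $m$. For each $i\ge1$, thin it to a set of
\emph{landmarks} at intensity $t_i$. Let $D_i$ be the distance to this set, capped at $n$, and let
$\cK_i=\cK[D_i,\rho_i]$.
\item On a fresh sample at intensity $m$, compute the statistic $Z$ of Fact~\ref{fact:U} for
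$\cK=\cK_*+\sum_iw_i\cK_i$. Reject if $Z\ge cm^2A\eps^2/\ell$.
\end{enumerate}}

\begin{lemma}\label{lem:totalnoise}
$\E\|\cK\|^2\lesssim\Sigma^2$.
\end{lemma}
\begin{proof}
Case I is immediate from Lemma~\ref{lem:noise}. In Case II we have $A=\min\{1,u/J^2\}$, so
$\sum w_i\lesssim AJ^2/u+\sum g_iy_i\lesssim1$. Since $\rho_i\gtrsim g_i2^i$,
\[
\sum_i\frac{w_i}{\sqrt{\rho_i}}\lesssim\frac{A\sqrt J}u+\sum_i\sqrt{\frac{g_iy_i}r}
\lesssim\min\{1,u^{-1/2}\}+r^{-1/2}\lesssim\sqrt s\,\Sigma .
\]
Now apply Lemma~\ref{lem:noise} and Minkowski's inequality.
\end{proof}

\begin{lemma}\label{lem:signal}
If $\dtv(p,q)\ge\eps$, then $\langle\nu,\cK\nu\rangle\gtrsim A\eps^2/\ell$ with probability
$\Omega(1)$.
\end{lemma}
\begin{proof}
We divide $[0,n]$ into classes. Class $*$ is $\{d\le16r\}$ if $r=1/\eps$, and all of $[0,n]$
otherwise. In Case I the remaining points form class $0$. In Case II a remaining point is in
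class $i$ if $i\le j$ is the least index with $k\eta(x)\le y_i$. It is in class $j+1$ if there
is no such index.

Put $e=|\nu|$ on class $*$ and $e=e_{\rho_i}$ on class $i$. There is one exception: in Case II
with $Lu>C_1r$ we put $e=0$ on class $0$, whose mass is $O(y_0)=O(\eps/C_1)$. By
Lemma~\ref{lem:birge},
\[
\int(|\nu|-e)\lesssim\frac\eps{C_1}+\sum_i\frac1{C_2rg_i},\qquad\text{so}\qquad\int e\ge\eps .
\]

For each $x$ with $e(x)>0$ we shall define an event $G_x$, of probability $P(x)$, and a number
$W(x)$, such that
\begin{equation}\label{eq:cost}
\langle\nu,\cK\nu\rangle\ge Y:=\int e^2W1_{G_x}\,dx\qquad\text{and}\qquad
\int\frac{dx}{PW}\lesssim\frac\ell A .
\end{equation}
Then $\E Y\gtrsim A\eps^2/\ell$ by Cauchy--Schwarz. For each kernel $\cK[D,\rho]$, the quadratic
form equals $\int\nu(I(x))^2/(|I(x)|(1+X_{I(x)}))\,dx$. So by \eqref{eq:e}, $W(x)$ may be any lower
bound on $|I(x)|/(1+X_{I(x)})$, times the coefficient of the kernel that we assign to $x$.

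\smallskip\noindent\emph{Class $*$.} Use $\cK_*$. Let $G_x$ be the event that $[x\pm4\sigma_0]$
contains at most twice its expected number of weight points. Then $P\ge1/2$ and
$1/W\lesssim1+s\mu([x\pm4\sigma_0])$. The integral in \eqref{eq:cost} over this class is
$O(kr+s\sigma_0)=O(\ell)$.

\smallskip In the other classes we shall have $|I(x)|\asymp g(x)$ and
$|I(x)|\le g(x)\le\max\{1,d(x)/\rho_i\}$, for a deterministic $g$. Then
$I(x)^+\subseteq[x\pm4\sigma g(x)]\subseteq[x\pm d(x)/4]$. We include in $G_x$ the event that the
middle interval contains at most twice its expected number of weight points. For a kernel with
coefficient $w$ we may then take
\[
1/W(x)\asymp\big(1/g(x)+\ell\Lambda(x)\big)/w .
\]

\smallskip\noindent\emph{Class $0$.} Use the length $g(x)\in\mathcal G$ that corresponds to
$h=\min\{d(x),n/k\}$. Its kernel has coefficient $\Omega(w_0/L)$, and $P\ge1/2$. By
Lemma~\ref{lem:birge} the integral is $O(L\ell)$ in Case I. In Case II it is
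$O((L/w_0)\ell y_0)$, and $y_0\le1/(Lu)$. Both bounds are $O(\ell/A)$.

\smallskip\noindent\emph{Class $i\ge1$.} Use $\cK_i$. Let $h=h(x)$ be the largest $h\le d(x)$ with
$t_i\mu([x\pm h])\le1$. Monotonicity gives $\mu([x\pm h/8])\le\mu([x\pm h])/2$. We include in
$G_x$ the event that there is a landmark in $[x\pm h]$ and none in $[x\pm h/8]$. Then we may take
$g=\max\{1,h/\rho_i\}$, and
\[
P(x)\gtrsim\min\{1,t_i\eta(x)\}\gtrsim\min\{1,uy_i\},\qquad\text{so}\qquad w_iP\gtrsim Ag_iy_i .
\]
For $i\le j$ we have $h=d$. For $i=j+1$ we have $1/h\lesssim1/d+k\Lambda$. By
Lemma~\ref{lem:birge}, the integral over class $i$ is at most a constant times
\[
\frac1A\Big(r\int_{\text{class }i}\frac{dx}{d}+rk\,1_{i=j+1}+\frac\ell{g_i}\Big).
\]
The sum over $i$ is $O(\ell/A)$. This proves \eqref{eq:cost}.

\smallskip Call $x$ \emph{rare} if it lies in a class $i\ge1$ and $\eta(x)\le1/m$. All other points
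have $P\gtrsim1$, so their contribution to $Y$ is always $O(\E Y)$. For a rare point, $G_x$ depends
only on the sample points in its own piece. Also $W\lesssim d$ and $e\le\mu\lesssim\eta/d$, so
$e^2W\lesssim\mu/m$. Thus the rare points of different pieces contribute independently, and
each piece contributes $O(1/m^2)$. By \eqref{eq:enough},
$\E Y^2\lesssim(\E Y)^2+\E Y/m^2\lesssim(\E Y)^2$. The Paley--Zygmund inequality completes the
proof.
\end{proof}

Now combine Fact~\ref{fact:U}, Lemmas~\ref{lem:totalnoise} and~\ref{lem:signal}, and
\eqref{eq:enough}. A far pair is rejected with probability at least some absolute constant
$c_1>0$. An equal pair is rejected with probability at most $c_1/100$, once the constant in
\eqref{eq:enough} is large. A constant number of repetitions gives the upper bound of Part 2.

\section{Estimating the $L_1$ Distance}

It suffices to estimate $\|\nu\|_1$ with error $O(\eps)$ when $q$ is unknown. Put
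\[
m=\frac{C_*N}{\eps^2\lambda},\qquad\theta=\frac1N,\qquad a=m\theta,\qquad
K=\max\{1,\lfloor cR\rfloor\},\qquad L'=\log(2+\eps Rn/k).
\]
The constant $C_*$ is chosen last. Let $S$ be the least power of two that is at least $R^2$, and
let $w=2^{\lfloor\log(n/N)\rfloor}$. We have $kL'\le N$, $R\le\lambda$ and $N\ge\ell/R$. Hence, for
small $c$,
\begin{equation}\label{eq:slack}
\lambda S^2e^{O(K)+O(c\lambda)}\lesssim N .
\end{equation}
If $w>1$, then also
\begin{equation}\label{eq:slack2}
k\theta L'=\eps R,\qquad\log w\lesssim L',\qquad k\theta Se^{O(K)}\lesssim1 .
\end{equation}
The last bound holds because $k\theta\le\eps R/L$ and $R\le\log(2+L/\eps)$.

\subsection{Approximating the distance on one interval.}
Given a dyadic interval $Q$, cut $3Q$ into $3S$ equal \emph{subcells}. The following lemma is
proved in Appendix~\ref{ap:local}.

\begin{lemma}\label{lem:local}
There is a function $H$ on $\R$, and for each subcell $I\subseteq Q$ a function $\Gamma_I$ of the
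$6S$ subcell masses of $p$ and $q$, with the following properties.
\begin{enumerate}
\item They vanish at $0$ and have type $\tau=O(1/(\eps\theta))$.
\item $H$ is $1$-Lipschitz and $|H(y)-|y||\lesssim\eps\theta$. On all of $\R^{6S}$,
$|\Gamma_I|\le\eps\theta e^{O(K)}$.
\item If $p$ and $q$ are monotone on $3Q$, then
\[
\sum_{I\subseteq Q}\big|H(\nu(I))+\Gamma_I-|\nu(I)|\big|\lesssim
\eps\theta+|Q|(\osc_{3Q}p+\osc_{3Q}q)/K .
\]
\end{enumerate}
\end{lemma}

\subsection{A decomposition with random thresholds.}
The \emph{candidates} are the $O(N)$ dyadic intervals of length $w$ that meet $[0,n)$, together
with their descendants. Given $t_1>0$, an \emph{acceptance rule} declares some candidates
acceptable, subject to three conditions:
\begin{itemize}
\item if $Q$ is acceptable and $9Q'\subseteq9Q$, then $Q'$ is acceptable;
\item if $Q$ is acceptable, then $\mu(9Q)\le t_1$;
\item if $\mu(9Q)\le\min\{t_1,\theta\}$, then $Q$ is acceptable.
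\end{itemize}
The maximal acceptable candidates are called \emph{blocks}. If $5Q$ meets $5Q'$ and
$|Q'|\le|Q|/8$, then $9(Q')^\uparrow\subseteq9Q$. So the first condition alone implies that
\begin{equation}\label{eq:overlap}
\text{for each block $Q$, the set $5Q$ meets $5Q'$ for only $O(1)$ blocks $Q'$.}
\end{equation}

Given also $t_2>0$, we form a sum of \emph{terms}, each attached to an interval.
\begin{itemize}
\item A \emph{short} block ($|Q|\le1$) gives the term $H(\nu(Q))$.
\item A \emph{long} block is cut into its $S$ subcells. A subcell $I$ with $\mu(I)\le t_2$ gives
the term $H(\nu(I))+\Gamma_I$.
\item A heavier subcell is cut into maximal dyadic intervals $I'$ with $\mu(I')\le t_2$. Each such
\emph{extra cell} gives the term $H(\nu(I'))$.
\end{itemize}
The \emph{error} of a term is its distance from the integral of $|\nu|$ over its interval.

\begin{lemma}\label{lem:bias}
Let $t_1,t_2$ be independent, with $\E t_1\lesssim\theta$, $\E t_1^{-1}\lesssim1/\theta$,
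$\E t_2\lesssim\theta/R$ and $\E t_2^{-2}\lesssim(R/\theta)^2$. Then the expected sum of the errors
is $O(\eps)$. Given $t_1$, the expected number of terms is $O(SN(1+t_1/\theta+\theta/t_1))$.
\end{lemma}
\begin{proof}
\emph{Counting.} Suppose that $p$ and $q$ have $O(k)$ integer breakpoints and total mass $M$. We
claim that $O(kL'+M/t)$ candidates $I$ have $\mu(9I)>t$. Those with $|I|\ge1$ that lie within
$20|I|$ of a breakpoint number $O(kL')$. The others with $|I|\ge1$ satisfy
$1/|I|\le9\Lambda(x)/t$ for $x\in I$. For $|I|<1$ the same holds with $\sup_{[x\pm5]}\mu$ in place
of $\Lambda(x)$. Both functions have integral $O(M)$. Summing the geometric series
$\sum_{I\ni x}1/|I|$ and integrating over $x$ proves the claim.

So there are $O(N+1/t_1)$ blocks, and the short ones have total error
$O(\eps\theta(N+1/t_1))$. For the rest we may assume that $w>1$.

Call a long block \emph{bad} if $5Q$ contains a breakpoint, and \emph{good} otherwise. By
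\eqref{eq:overlap} there are $O(k)$ bad blocks. In a good block every subcell has mass at most
$t_1/S$. So if $t_2\ge t_1/S$, extra cells occur only in bad blocks, and we apply the claim to the
restrictions of $p,q$ to those blocks. If $t_2<t_1/S$, we apply it to $p,q$ themselves. In either
case the number of extra cells is
\[
O\big(kL'+kt_1/t_2+t_1/(St_2^2)\big).
\]
By \eqref{eq:slack2}, its expectation given $t_1$ is $O(N(1+t_1/\theta))$.

\smallskip\noindent\emph{Replacing $\int_I|\nu|$ by $|\nu(I)|$.} Only intervals of length greater
than $1$ lose anything, and these have mass at most $t_2$. Write $p=\int1_{p>v}\,dv$. The indicator
is non-constant on $O(k)$ of these intervals. In each of them, $\{p>v\}$ has measure at most
$\min\{w,t_2/v\}$, and it is empty if $v>t_2$. The same holds for $q$. So the loss is
\[
O\Big(k\int_0^{t_2}\min\{w,t_2/v\}\,dv\Big)=O(kt_2L'),
\]
which has expectation $O(\eps)$ by \eqref{eq:slack2}.

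\smallskip\noindent\emph{Replacing $|\nu(I)|$ by the term.} Each extra cell costs $O(\eps\theta)$.
The bad blocks cost $kS\eps\theta e^{O(K)}\lesssim\eps$. For a good block, $p\le t_1/|Q|$ on $3Q$.
By \eqref{eq:overlap}, a given level $v$ is crossed by $p$ in only $O(k)$ of the sets $3Q$. Hence
\[
\sum_{Q\text{ good}}|Q|\osc_{3Q}p\lesssim k\int_0^{t_1}\min\{w,t_1/v\}\,dv\lesssim kt_1L' .
\]
By Lemma~\ref{lem:local}, the good blocks cost $O(\eps\theta(N+1/t_1)+kt_1L'/K)$. Every one of
these costs has expectation $O(\eps)$.
\end{proof}

By Lemma~\ref{lem:local} and Bernstein's inequality, each term $F$, as a function of the vector
$y$ of masses that it involves, satisfies
\begin{equation}\label{eq:der}
|\partial^\alpha F|\le\eps\theta e^{O(K)}\tau^{|\alpha|}\quad(\alpha\ne0).
\end{equation}
Here we take $\tau\asymp1/(\eps\theta)$. We have $\|y\|_1\le\mu(3Q)$, where $Q$ is the block of the term.

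\subsection{The estimator when $a\ge\lambda$.}

\algbox{\textsc{Estimate-Dense}
\begin{enumerate}
\item Draw a sample at intensity $m$. Accept $Q$ if $9Q$ contains fewer than $\lceil a\rceil$ of
its points. This defines the blocks.
\item Draw a sample at intensity $R/\theta\le m$. Form the terms, replacing each condition
$\mu(I)\le t_2$ by the condition that $I$ contains at most two points of this sample.
\item Draw a third sample at intensity $m$. Output the sum of the estimators $\widehat F$ of
Fact~\ref{fact:unb} over all terms $F$.
\end{enumerate}}

We have $\Pr[\mathrm{Poi}(x)<j]=\Pr[\mathrm{Gamma}(j)>x]$, and the conditions are nested along each
dyadic path. So every term occurs with the same probability as under the thresholds
$t_1=\mathrm{Gamma}(\lceil a\rceil)/m$ and $t_2=\mathrm{Gamma}(3)\theta/R$, with the rule
$\mu(9Q)\le t_1$. By Lemma~\ref{lem:bias} and Markov's inequality, the terms sum to
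$\|\nu\|_1\pm O(\eps)$ with probability $0.99$.

Cut the line into $O(N)$ intervals of mass $C\theta$. Since $a\ge\lambda\gtrsim\log N$, a Chernoff
bound shows that with probability $0.99$ all blocks have $\mu(9Q)\lesssim\theta$. Condition on the
first two samples and on this event. By Fact~\ref{fact:unb} and \eqref{eq:der},
\[
\Var\widehat F\le e^{O(K)}\frac{\|y\|_1}m\exp\big(\tau^2\|y\|_1/m\big),\qquad
\tau^2\|y\|_1/m\lesssim\frac1{\eps^2a}=\frac\lambda{C_*}.
\]
Estimators for different extra cells are independent, and \eqref{eq:overlap} limits the dependence
between blocks. So the total variance is at most $S^2e^{O(K)+O(\lambda/C_*)}/m$. By
\eqref{eq:slack} this is $O(\eps^2)$.

\subsection{The estimator when $a<\lambda$.}
In this range $1/\eps<\lambda/\sqrt{C_*}$. The blocks may be too light to find, so we estimate the
expectation over the thresholds directly.

For $j\ge3$ let $Z_j>0$ have density proportional to $(\sin^4\!\sqrt z/z)^j$. The base is at most
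$\min\{z,1/z\}$, and at least $1/3$ on $[1,2]$. So the density is at most $(3\min\{z,1/z\})^j$.
Put
\[
D=\lceil C_1/\eps\rceil,\qquad t_1=\theta Z_{2D},\qquad t_2=\theta Z_3/R .
\]
These satisfy the hypotheses of Lemma~\ref{lem:bias}, and $\E Z_{2D}^{D+1}\lesssim6^D$.

The function $W_j(z)=\Pr[Z_j\ge z]$ extends to an entire function with
$|W_j(z)|\le\exp(O(j+j\sqrt{|z|}))$. By Cauchy's estimates, the sum of the absolute values of the
terms of its Taylor series obeys a bound of the same form.

\algbox{\textsc{Estimate-Sparse} (four independent samples at intensity $m$)
\begin{enumerate}
\item Call $Q$ \emph{light} if $9Q$ contains at most $C_2\lambda$ points of the first sample.
\item From the second sample, let $V(Q)$ be the unbiased estimator of $W_{2D}(\mu(9Q)/\theta)$ if
$Q$ is a light candidate, and let $V(Q)=0$ otherwise.
\item From the third sample, let $V'(I)$ be the unbiased estimator of $W_3(R\mu(I)/\theta)$.
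\item From the fourth sample, let $\widetilde H(I)$ and $\widetilde\Gamma_I$ be the unbiased
estimators of the Taylor polynomials at $0$, of degree less than $D$, of $H(\nu(I))$ and $\Gamma_I$.
\item For short $Q$ put $Y_Q=\widetilde H(Q)$. For long $Q$ put
\[
Y_Q=\sum_{\text{subcells }I\subseteq Q}\Big(V'(I)\big(\widetilde H(I)+\widetilde\Gamma_I\big)
+\sum_{I'\subsetneq I}\big(V'(I')-V'(I'^\uparrow)\big)\widetilde H(I')\Big).
\]
Output $Y=\sum_Q\big(V(Q)-V(Q^\uparrow)\big)Y_Q$, the sum being over all candidates.
\end{enumerate}}

Cut the line into $O(N)$ \emph{strips} of mass $\lambda/m>\theta$. With probability $0.99$, every $Q$
with $\mu(9Q)\le\theta$ is light, and every light $Q$ has $\mu(9Q)\lesssim\lambda/m$. Condition on such
a first sample. Then ``$Q$ is light and $\mu(9Q)\le t_1$'' is an acceptance rule, and
$\E[V(Q)-V(Q^\uparrow)]$ is the probability that $Q$ is a block.

\smallskip\noindent\emph{Variance.} Consider a summand of the fully expanded sum $Y$. It depends only
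on the sample points in $9Q$, or in $9Q^\uparrow$ if $Q^\uparrow$ is a light candidate. These points
lie in $O(1)$ strips next to $Q$. Let $X$ be the number of sample points in those strips. Then
\[
|V|\le e^{O(D+D\sqrt{X/a})},\qquad|V'|\le e^{O(1+\sqrt{RX/a})},\qquad
|\widetilde H|,|\widetilde\Gamma|\le\eps\theta e^{O(K)}e^{2\sqrt{D\tau X/m}} .
\]
The last bound uses \eqref{eq:der} and $\sum_{i<D}x^i/i!\le e^{2\sqrt{Dx}}$. Each of $D$, $D^2/a$,
$R/a$ and $D\tau/m$ is an arbitrarily small multiple of $\lambda$ once $C_*$ is large. So the summand
is at most $\eps\theta e^{O(K)+c(\lambda+X)}$ in absolute value.

Few summands are nonzero. Since the Taylor polynomials vanish at $0$, $Y_Q\ne0$ requires a sample
point in $3Q$. If also $V(Q)\ne V(Q^\uparrow)$, there are two possibilities.
\begin{itemize}
\item $Q$ is a maximal light candidate. By \eqref{eq:overlap}, each point accounts for $O(1)$ such $Q$.
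\item There is another sample point in $9Q^\uparrow\setminus9Q$. The two points are at distance
$\Theta(|Q|)$, so each pair of points accounts for $O(1)$ such $Q$.
\end{itemize}
Likewise, a nonzero summand indexed by $I'$ needs a point in $I'$ and a point in its sibling.

Group the summands by the strip that contains the left endpoint of $Q$. A group has
$O(S(1+X)^4)$ nonzero summands, where $X$ is Poisson with mean $O(\lambda)$. In particular the series
is absolutely integrable. Each group is independent of all but $O(1)$ others. By \eqref{eq:slack},
\[
\Var Y\lesssim N(\eps\theta)^2S^2e^{O(K)+O(c\lambda)}\lesssim\eps^2 .
\]

\noindent\emph{Bias.} By independence, $\E Y$ is the expectation over $t_1,t_2$ of the sum of the
terms, each replaced by its Taylor polynomial. By \eqref{eq:der}, for large $C_1$ this replacement
changes a term by at most
\[
\eps\theta e^{O(K)}(\tau t_1)^D/D!\ \le\ \eps\theta e^{O(K)}(Z_{2D}/20)^D .
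\]
By the count in Lemma~\ref{lem:bias}, the expected total change is at most $\eps Se^{O(K)}(0.3)^D$.
This is $O(\eps)$ because $D\ge C_1R$. So $|\E Y-\|\nu\|_1|\lesssim\eps$, and Chebyshev's inequality
completes the upper bound of Part 3.

\section{Lower Bounds}

We now work on the discrete domain, and write $|f|$ for the total mass of a measure $f$. If
$\ell=O(1)$, all the bounds are $\Theta(\eps^{-2})$ and follow from the usual two-point argument. So
assume that $\ell$, and hence $n$ and $N$, is large.

We construct two random instances whose samples at intensity $m$ are close in total variation.
The measures need only have total mass $\Theta(1)$, since normalizing changes the sample size by a
constant factor. Their required properties need only hold with probability $0.95$. Our bounds are
stable under constant changes in $\eps$ and $k$. So a separation of $\Omega(\eps)$ suffices, and when
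$k$ exceeds a constant we may use $O(k)$ monotone pieces.

\subsection{Ramps.}
Fix $0<\delta\le1$. Take $k_1=\min\{\lceil k/2\rceil,\lfloor n/4\rfloor\}$ consecutive segments of
length $n_1=\lfloor n/k_1\rfloor$. Put $r_1=\lfloor\min\{1/\delta,n_1/4\}\rfloor$ and
$L_1=\lfloor\log(n_1/(2r_1))\rfloor$. Then $k_1r_1L_1\asymp\ell(\delta)$.

In each segment and for each $1\le j\le L_1$, the $j$th \emph{ramp} has height $2$ on the first
$r_12^j$ points. It then has $2r_1$ \emph{steps} of length $2^{j-1}$, the $i$th of height
$2-i/(2r_1)$, and after that it is zero. We choose its unit of height so that its mass is
$1/(k_1L_1)$. Consecutive steps are paired into $r_1$ \emph{cells}.

Steps of different ramps are disjoint, and the sum of all ramps is a distribution in $\cD(n,k_1)$.
A ramp remains non-increasing if each step is moved by at most $1/(4r_1)$ units.

\subsection{Testing identity.}
Our instances are sums of independent \emph{slots}, and we reveal the slot of each sample point. A slot
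contributes $(f+\nu,f-\nu)$ to $(p,q)$ in the alternative, and $(f,f)$ in the null. Let $P_1$ and
$P_0$ be the resulting laws of its sample.

With probability $\pi$, under either hypothesis, the slot is instead \emph{masked}. It then
contributes the same random measure to $p$ and to $q$, and its sample has some law $Q$. The
$\chi^2$ divergence between the two hypotheses is at most
\begin{equation}\label{eq:chi}
\exp\Big(\sum_{\text{slots}}\frac1\pi\int\frac{(P_1-P_0)^2}Q\Big)-1 .
\end{equation}
We always take $\pi\le1/100$, so masking preserves the separation up to a constant factor.

Take the ramps with $\delta=\eps$. On each cell $I$ let $\nu_I$ be $\eps/4$ units on one step and
$-\eps/4$ units on the other, with an independent random sign. These perturbations preserve
monotonicity and have total $L_1$ norm $\Theta(\eps)$.

Suppose that a slot has base measure $f$, and that its mask is $gf$ for some $g\ge1$. Put
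$v_I=\sum_x\nu_I(x)^2/f(x)$. For Poisson processes,
$\int P_\alpha P_\beta/P_\gamma=\exp\int(\alpha-\gamma)(\beta-\gamma)/\gamma$. Averaging over the signs gives
\begin{equation}\label{eq:cosh}
\int\frac{(P_1-P_0)^2}Q=e^{2m|f|(g-1)^2/g}\Big(\prod_I\cosh\frac{2mv_I}g-1\Big).
\end{equation}
Each term on the right of \eqref{eq:main} comes from one choice of slots.

\smallskip\noindent\emph{(i) No masks.} Use a single slot and $g=1$, so that $Q=P_0$. The divergence is
$\exp(O(m^2\eps^4/\ell))-1$, so $\Omega(\sqrt\ell/\eps^2)$ samples are needed. Looking only at the points
of $p$, we see that $f+\nu$ cannot be told from the known distribution $f$. This proves Part 1.

\smallskip\noindent\emph{(ii) Heavy ramps.} Suppose that $m\le k_1L_1$. Let the slots be the ramps, with
$g=1/(m|f|)$ and $\pi=m/(100k_1L_1)$. The masks preserve monotonicity and add expected mass $O(1)$.
By \eqref{eq:cosh} each slot has $\int(P_1-P_0)^2/Q\lesssim\eps^4(m|f|)^4/r$. So the exponent in
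\eqref{eq:chi} is $O(m^3r/T^2)$, which is small if $m^2/T\le c\sqrt{m/r}$.

\smallskip\noindent\emph{(iii) Heavy cells.} Suppose that $m\le c\ell$. Let the slots be the restrictions
of the ramps to their cells, with $g=1/(m|f|)$ and $\pi=\min\{m,k\}/(100\ell)$. The rest of each ramp
is left unchanged. In expectation the masks add mass $O(1)$ and $O(k)$ pieces. The exponent in
\eqref{eq:chi} is $O(\ell\eps^4(m/\ell)^4/\pi)$, which is small if $m^2/T\le c\sqrt{\min\{m,k\}}$.

\smallskip The factor $A$ comes from the next lemma, which is proved in Appendix~\ref{ap:hidden}.

\begin{lemma}\label{lem:hidden}
There is a constant $c_0>0$ such that, if $A\le c_0$ and $Am^2/T\le c\sqrt{\min\{m,k\}}$, then a sample at
intensity $m$ cannot distinguish $p=q$ from $\dtv(p,q)=\Omega(\eps)$ for distributions with $O(k)$
monotone pieces.
\end{lemma}

Now let $m\le cm^*$, so that \eqref{eq:main} fails by a large factor. If $A\le c_0$, use
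\eqref{eq:Asmall} and Lemma~\ref{lem:hidden}. Otherwise $m^2/T$ is much smaller than the square root of one of
the three terms on the right of \eqref{eq:main}, and we use (i), (ii) or (iii). If the restriction on
$m$ in (ii) or (iii) fails, the corresponding term is $O(m^2/\ell)$ and (i) applies.

It remains to check that bounded $k$ needs only (i) and (ii), which use at most $k$ pieces. By (i) we may
assume that $m\gtrsim\sqrt\ell/\eps^2$. Then $A=1$ and $k\lesssim m^2/\ell$. This proves Part 2.

\subsection{Estimating the distance to a known distribution.}
Let $b$ be an even integer of size $C\log(2+\ell/k)$. Take the ramps with $\delta=\min\{1,300\eps b\}$,
so that $\ell(\delta)\asymp N$, and let $q$ be their sum. We choose $\Theta(N)$ measures $f_i$, each of mass
$\Theta(1/N)$, as follows.
\begin{itemize}
\item If $\delta<1$, they are the restrictions of the ramps to their steps.
\item If $\delta=1$, they are the whole ramps whose index is $1$ modulo a large constant $j_0$.
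\end{itemize}
Put
\[
p=q+\sum_i\zeta_if_i,\qquad\zeta_i=(1+\eps x_i)^2-1 ,
\]
where the $x_i$ are independent. Their density is $(1+\cos x)\kappa_b(x)$ under one hypothesis and
$(1-\cos x)\kappa_b(x)$ under the other. These are probability densities because $\kappa_b$ has type $1/2$.

\smallskip\noindent\emph{Shape.} If $\delta=1$, then $p$ is a nonnegative combination of ramps. If $\delta<1$, a
step with $|x_i|\le11b$ moves by at most $\delta/4$ units. By \eqref{eq:kappa}, the expected number of other
steps is at most $k/1000$. So with probability $0.99$ there are at most $\lfloor k/4\rfloor$ of them. Each costs
two pieces, so $p$ has at most $k$ pieces in all.

\smallskip\noindent\emph{Separation.} The function $\phi(x)=\kappa_b(x)\cos x$ has a nonnegative Fourier transform,
supported on $1/2\le|\xi|\le3/2$. Hence
\[
\int|x|\phi(x)\,dx=-\frac2\pi\int_0^\infty\frac{\widehat\phi(\xi)}{\xi^2}\,d\xi\le-\frac89\kappa_b(0).
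\]
Since $|\zeta_i|=2\eps|x_i|+O(\eps^2x_i^2)$, the two values of $\E|\zeta_i|$ are $O(\eps)$ and differ by
$\Omega(\eps)$. Also $\E\zeta_i=O(\eps^2)$ and $\Var\zeta_i=O(\eps^2)$.

The norm $\|p-q\|_1$ equals $\sum|\zeta_i||f_i|$ if $\delta<1$. If $\delta=1$, it is within a factor
$1-O(2^{-j_0})$ of this sum, because all but an $O(2^{-j_0})$ fraction of each chosen ramp lies beyond the
previous one. By Chebyshev's inequality, $|p|=1+O(\eps^2+\eps/\sqrt N)$ with probability $0.99$, and the
normalized distances under the two hypotheses are separated by $\Omega(\eps)$.

\smallskip\noindent\emph{Indistinguishability.} The sample can be generated from independent counts
$\mathrm{Poi}(a_i(1+\eps x_i)^2)$, where $a_i=m|f_i|\lesssim m/N$. Fix $i$, and let $F(x)$ be the probability of some
set of values of this count. Then $F$ is entire, and its defining series gives
$|F(x+\mathrm iy)|\le\exp(2a_i\eps^2y^2)$. Move the line of integration to height $y=1/(8a_i\eps^2)$ and use
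\eqref{eq:kappa}:
\[
\Big|\int F(x)\kappa_b(x)e^{\mathrm ix}\,dx\Big|\lesssim\exp\big(2a_i\eps^2y^2-y/2\big)=\exp\big(-1/(32a_i\eps^2)\big).
\]
So the two laws of the sample are within $O(N)\exp(-\Omega(N/(m\eps^2)))$ in total variation. This is small if
$m\le cN/(\eps^2\lambda)$, since $\log N\lesssim\lambda$. This proves Part 3, and with it Theorem~\ref{thm:main}.

\section{Conclusions}

The four problems of \cite{DDSVV} now have matching upper and lower bounds in $n$, $k$ and $\eps$. Reducing
to Birg\'e's partition gives the right answer for testing against a known distribution. For the other problems it
overlooks two effects. Monotonicity inside the cells makes them easier, and uncertainty about the modes can make
testing harder. We have treated only sample complexity at constant success probability. The optimal dependence on the
failure probability, and the best running times, remain open.

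\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{ap:local}

Measure mass in units of $\eps\theta$, so that we need type $O(1)$. Let
$H=|\cdot|*\kappa_2-(|\cdot|*\kappa_2)(0)$. The remainder $\phi=|\cdot|-H$ is bounded and $2$-Lipschitz. Put
$\phi_S=\phi(\cdot/S)*\kappa_2$. This function is bounded, has type $1/2$, is $(2/S)$-Lipschitz, and is within
$O(1/S)$ of $\phi(\cdot/S)$. We must approximate $\phi(\nu(I))$.

\medskip\noindent{\bf Haar coefficients.}
Let $Q=Q_0\supset Q_1\supset\dots\supset Q_{\log S}=I$ be the dyadic path. Put
\[
u_j=2^{j-1}\big(p(\text{left half of }Q_{j-1})-p(\text{right half of }Q_{j-1})\big).
\]
Then $Sp(I)=p(Q)+U$, where $U=\sum_js_ju_j$ and the signs $s_j$ depend only on $I$. Let $V$ be the $p$-mass of the
left neighbor of $Q$ minus that of the right neighbor. If $p$ is non-increasing on $3Q$, then
$|Q|\osc_Qp\le V\le|Q|\osc_{3Q}p$. Writing $\operatorname{avg}$ for the average over $I$, it follows that
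\begin{equation}\label{eq:haar}
0\le u_j\le V,\qquad\operatorname{avg}u_j\le2^{-j}V .
\end{equation}

We shall construct a signed measure $M$ on $\R$, of total mass $1$, that depends on $V$ and the $u_j$. It will have
three properties.
\begin{enumerate}
\item[(a)] $\|M\|\le e^{O(K)}$ for all real values of the subcell masses.
\item[(b)] The integral of any bounded function against $M$ has type $O(1)$ in the subcell masses.
\item[(c)] If $p$ is monotone on $3Q$, then $\|M\|\lesssim1$ and
$\operatorname{avg}\int|z-U|\,|M|(dz)\lesssim1+|V|/K$.
\end{enumerate}
Let $M'$ be the same measure for $q$, and put
\[
\Gamma_I=\iint\phi_S\big(\nu(Q)+z-z'\big)\,M(dz)M'(dz').
\]
Properties (a) and (b) give the bound and the type. Property (c) and the Lipschitz bound on $\phi_S$ give item 3 of
the lemma. Item 3 for $p=q=0$ shows that $\sum_I|\Gamma_I(0)|\lesssim1$, so we may subtract $\Gamma_I(0)$ from $\Gamma_I$.

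\medskip\noindent{\bf Jackson measures.}
For each integer $h\ge1$, the Jackson kernel is an even density on the circle that is a trigonometric polynomial of degree at
most $h$ and has second moment $O(h^{-2})$. Let $\xi$ have this density. For $x=\sin^2\varphi\in[0,1]$, let
$\mathcal J_h(x)$ be the law of $x'=\sin^2(\varphi+\xi/2)$. Then
\[
\E|x'-x|\lesssim\sqrt x/h+1/h^2 .
\]
The measure $\mathcal J_h(x)$ is a polynomial of degree at most $h$ in $x$. So it extends to all real $x$ as a signed
measure on $[0,1]$ of total mass $1$. By Chebyshev's bound on the growth of a polynomial outside an interval, its norm is at most
$(C(1+|x|))^h$.

\medskip\noindent{\bf One range of $V$.}
For $i\ge0$ put $\rho=2^{i+2}$ and $K_i=\min\{K,2^i\}$. For $1\le j\le\log K_i$ put
\[
h_j=\lceil K_i2^{-j/4}\rceil,\qquad x_j=\frac{\sin(2^{-j}u_j/\rho)}{\sin2^{-j}} .
\]
The map $u_j/\rho\mapsto x_j$ is a uniformly bi-Lipschitz bijection of $[0,1]$. Take the product of the measures
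$\mathcal J_{h_j}(x_j)$, and map each $x_j'$ back to a value $u_j'\in[0,\rho]$. Let $M_i$ be the image of this product under
$z=\sum_js_ju_j'$.

Since $|x_j|\le2^{j+1}$ always, we have $\|M_i\|\le\exp(O(\sum jh_j))\le e^{C_3K_i}$. The type in $u_j$ is at most
$h_j2^{-j}/\rho\lesssim2^{-5j/4}$. A subcell mass has coefficient at most $2^{j-1}$ in $u_j$. So the type in each subcell mass
is $O(\sum2^{-j/4})=O(1)$.

Suppose that $p$ is non-increasing on $3Q$ and $2^{i-1}\le V\le\rho$. Then $M_i$ is a probability measure. By \eqref{eq:haar}
and Jensen's inequality,
\begin{equation}\label{eq:range}
\operatorname{avg}\int|z-U|\,M_i(dz)\lesssim
\rho\sum_{j\le\log K_i}\Big(\frac{2^{-j/2}}{h_j}+\frac1{h_j^2}\Big)+\rho\sum_{j>\log K_i}2^{-j}
\lesssim\frac\rho{K_i}\lesssim1+\frac VK .
\end{equation}
For non-decreasing $p$, define $M_i^-$ in the same way, with the signs of the $u_j$ and of $z$ reversed.

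\medskip\noindent{\bf Selecting the range.}
Fix an even integer $C_4\ge C_3+2$. Let $\xi_i$ have density $\kappa_{C_42^i}$, and put
\[
F_i(V)=\Pr[\xi_i\le22C_4(V-2^i)],\qquad\chi_i=F_i-F_{i+1},\qquad\chi_*(V)=1-F_0(V)-F_0(-V).
\]
These functions are bounded and have type $O(1)$. By \eqref{eq:kappa}, $|\chi_*(V)|\lesssim1/(1+|V|)$, and
\begin{equation}\label{eq:leak}
|\chi_i(V)|\lesssim\frac{e^{-C_42^i}}{1+|V|}\qquad\text{unless }2^{i-1}\le V\le2^{i+2}.
\end{equation}
With $\delta_0$ the point mass at $0$, define
\[
M=\chi_*(V)\,\delta_0+\sum_{i\ge0}\big(\chi_i(V)M_i+\chi_i(-V)M_i^-\big).
\]
The coefficients sum to $1$. At most four summands fall under the exception in \eqref{eq:leak}, and the others have total
norm $O(1/(1+|V|))$. This gives (a). It also gives (b), since type is preserved under bounded pointwise limits.

For (c), the exceptional summands are covered by \eqref{eq:range}. For the rest, use $\operatorname{avg}|U|\lesssim|V|$ and the fact that
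$M_i$ and $M_i^-$ are supported on $|z|\le i2^{i+2}$. By \eqref{eq:leak}, they and the summand $\chi_*\delta_0$ contribute $O(1)$. \qed

\section{Proof of Lemma~\ref{lem:hidden}}\label{ap:hidden}

Since $1/L\le A\le c_0$, the number $L$ is large and $r=1/\eps$. We use \eqref{eq:Asmall} throughout. Put
\[
G=\lceil J/2\rceil,\qquad b=\lfloor L/(4G)\rfloor\ge2,\qquad\beta=\eps/(kL),
\]
and let $\rho$ be a power of two with $\rho2^G\asymp cr/\max\{1,u\}$. Since $2^G\lesssim\sqrt r$, $u\lesssim\log^2r$ and $r$ is
large, we have $\rho\ge G$. Moreover
\begin{equation}\label{eq:pairatt}
\frac r{L\rho}\asymp\frac{2^G\max\{1,u\}}L\lesssim A .
\end{equation}
To see this, use $2^G\lesssim\sqrt{2+Lu}$. If $Lu\le1$, the middle expression is $O(1/L)$. If $1/L<u\le1$, it is
$O(u/\sqrt{Lu})=O(u/J^2)$. If $1<u<J^2$, it is $O(u\sqrt{u/L})=O(u/J^2)$, because $J^6\lesssim L$.

\medskip\noindent{\bf The slots.}
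Take $k$ disjoint dyadic segments of length between $n/(4k)$ and $n/(2k)$, one for each slot. Add a common atom of mass $1$ outside
them.

In each segment choose a uniform point $z$ and, independently, a uniform offset $o\in\{0,\dots,G-1\}$. Let $E_j$ be the sibling of the
dyadic interval of length $2^j$ that contains $z$. Put $j_0=\log(2\rho2^G)$ and $\tilde\jmath=j-j_0-ob$. Level $j$ is
\emph{active} if $0\le\tilde\jmath<Gb$. All active levels fit in the segment, since $j_0+2Gb\le\log r+L/2+O(1)$. For an active level put
\[
\alpha_j=100\beta\rho\,2^{\tilde\jmath/b},\qquad\rho_j=\rho\,2^{\lfloor\tilde\jmath/b\rfloor},
\]
and cut $E_j$ into $\rho_j$ equal cells.

Consider the linear density on $E_j$ that falls from $1.1\alpha_j/2^j$, at the end facing $z$, to $0.9\alpha_j/2^j$. Let $f_j$ be its average
over each half-cell. On each cell let $\nu_j$ equal $\beta/2^j$ on one half and $-\beta/2^j$ on the other, with an independent random sign.
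Let $f=\sum f_j$ and $\nu=\sum\nu_j$.

Adjacent half-cells of $f_j$ differ by at least $10\beta/2^j$, and $\alpha_j/2^j$ falls by a factor of at least $\sqrt2$ from each level to the
next. So $f$ and $f\pm\nu$ have $O(1)$ monotone pieces. We have $\|\nu\|_1=Gb\beta\asymp\eps/k$. The mass $\eta=|f|$ is deterministic, and
$\eta\asymp\beta\rho b2^G$. By the choice of $\rho$,
\[
m\eta\le1/G,\qquad k\eta\le1 .
\]

\medskip\noindent{\bf The masks.}
For a tuple $x=(x_1,\dots,x_h)$ let
\[
\psi_h(x)=m^h\sum_{s\in\{\pm1\}^h}\Big|\E\prod_i\big(f(x_i)+s_i\nu(x_i)\big)-\E\prod_if(x_i)\Big| .
\]
Note that $\psi_0=\psi_1=0$. We show below that
\begin{equation}\label{eq:psi}
\|\psi_h\|_1\le C^h\Delta,\qquad\Delta=m^2\beta^2/\rho+m^3\beta^3b^2 .
\end{equation}
To form the mask, choose $h\ge2$ with probability $2^{1-h}$, choose $x$ with probability proportional to $\psi_h(x)$ (arbitrarily if
$\psi_h=0$), and place an atom of mass $1/m$ at each $x_i$.

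List the sample points in random order. For each $x$, the sum of $|P_1-P_0|$ over the labels is at most $\psi_h(x)/h!$. For each labelling,
$Q\ge2^{-h}e^{-2h}\psi_h(x)/(h!\,\|\psi_h\|_1)$. Therefore
\[
\int\frac{(P_1-P_0)^2}Q\le\sum_h\frac{C^h\|\psi_h\|_1^2}{h!}\lesssim\Delta^2 .
\]
Take $\pi=\min\{1,u\}/100$. In expectation the masks add mass $O(1)$ and $O(k)$ pieces. The exponent in \eqref{eq:chi} is
$O((k\Delta)^2/\min\{m,k\})$. By \eqref{eq:pairatt},
\[
k\Delta\lesssim\frac{m^2}T\Big(\frac r{L\rho}+\frac u{G^2}\Big)\lesssim\frac{Am^2}T ,
\]
and the lemma follows.

\medskip\noindent{\bf Proof of \eqref{eq:psi}.}
Expand the product in the definition of $\psi_h$. There are at most $4^h$ choices of labels and of positions for the factors $\nu$. So it
suffices to bound each resulting signed measure, multiplied by $m^h$, by $h^{O(1)}\Delta$ in norm.

A term survives averaging over the signs only if each cell contains an even number of the positions that carry $\nu$. If there are at least
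four such positions, two disjoint pairs of them each share a cell. The squared $L_1$ norms of $\nu$ on the cells sum to
$\sum_j\beta^2/\rho_j\lesssim b\beta^2/\rho$. So such a term has norm
\[
O\big(h^4(m^2b\beta^2/\rho)^2\big)=O(h^4m^2\beta^2/\rho),
\]
because $mb\beta\le m\eta\le1$.

It remains to treat $m^h\,\E[\nu\otimes\nu\otimes f^{\otimes(h-2)}]$. For a dyadic interval $E$, let $U_t^E$ be the law of two independent uniform
points in a uniformly random dyadic subinterval of $E$ of length $2^t$. Averaging over the signs gives
\begin{equation}\label{eq:tele}
\E_{\rm signs}[\nu\otimes\nu]=\sum_j\frac{\beta^2}{\rho_j}\big(U^{E_j}_{t_j-1}-U^{E_j}_{t_j}\big),\qquad t_j=j-\log\rho_j .
\end{equation}
Write each of the other factors as $\sum_{j'}f_{j'}$. There are three kinds of terms.

\smallskip\noindent\emph{All the other factors have levels above $j$.} Fix $o$ and those levels, and let $j^*$ be the least of them. Condition on
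the dyadic interval $E\ni z$ of length $2^{j^*}$; if $h=2$, let $E$ be the whole segment. This determines the other factors. For $j<j^*$ the
interval $E_j$ is uniform in $E$, so averaging replaces $U^{E_j}$ by $U^E$ in \eqref{eq:tele}.

On each run of levels with the same $\rho_j$, the $t_j$ are consecutive. So the sum telescopes, and has norm at most $2\beta^2/\rho_j$. Summing over
the runs and over the other levels gives $O((m^2\beta^2/\rho)(m\eta)^{h-2})=O(\Delta)$.

\smallskip\noindent\emph{Some other factor has level $j'\le j$, and $h\ge4$.} For active levels $j'\le j$,
\[
\alpha_{j'}/\rho_j\lesssim\beta\,2^{-(j-j')/b}.
\]
So $\sum_{j'\le j}m^3\beta^2\alpha_{j'}/\rho_j\lesssim Gm^3\beta^3b^2$, where the sum is over both indices. The remaining factors contribute at most
$m\eta\le1/G$. The total is $O(h\Delta)$.

\smallskip\noindent\emph{The other factor has level $j'\le j$, and $h=3$.} First replace $f_{j'}$ by the linear density from which it was
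averaged. This changes it by a relative amount $O(1/\rho)$. By the previous estimate the cost is $O(Gm^3\beta^3b^2/\rho)=O(\Delta)$.

Now fix $z$, $j$ and $j'$, and average over $o$. The offsets for which both levels are active form an interval. On this interval, neither
$\alpha_{j'}/\rho_j$ nor the normalized linear density depends on $o$, while $t_j$ increases by one with each step in $o$. So the average
telescopes, and has norm $O(G^{-1}m^3\beta^32^{-(j-j')/b})$. Summing over $j'\le j$ and over the at most $2Gb$ values of $j$ gives
$O(m^3\beta^3b^2)=O(\Delta)$. This proves \eqref{eq:psi}. \qed

\end{document}
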